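\documentclass[letterpaper,11pt]{article}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\Franking}{\textsc{FRanking}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for \ranking{} and \Franking{} on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\ranking{} and \Franking{} are greedy matching algorithms in which all vertices share one random preference order. Derakhshan and Yu showed that their approximation ratios on general graphs are at least $0.560$ and $0.539$. Both proofs pass through a long case analysis and end with a large linear program solved by computer.

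We give short proofs of both theorems that can be checked by hand. For \ranking{}, two counting arguments and one integral over the unit square yield the slightly better ratio $9/16=0.5625$. The same proof gives $\frac58-\frac1{8(k+1)}$ on graphs of odd girth at least $2k+1$. For \Franking{}, we obtain $0.539$ by splitting each matched edge between its two endpoints according to a truncated linear function.

\section{Introduction}

Give each vertex $v$ of a graph an independent uniform \emph{rank} $x_v\in(0,1)$, and let the vertices take turns. A vertex that is still unmatched at its turn picks its unmatched neighbor of smallest rank, if it has one. The result is a maximal matching, so its size is at least half the maximum. How much more can be guaranteed in expectation depends on the order of the turns.

\paragraph{Random Decision Order.}
In \ranking{}, turns are taken in increasing order of rank. The algorithm comes from the work of Karp, Vazirani, and Vazirani on bipartite graphs~\cite{KVV}. For general graphs, Chan, Chen, Wu, and Zhao~\cite{CCWZ} proved a ratio of $0.523$ by solving a continuous linear program (LP). Derakhshan, Roghani, Saneian, and Yu gave a short combinatorial proof of $0.505$~\cite{DRSYsimple} and a computer-assisted proof of $0.5469$~\cite{DRSY}. Derakhshan and Yu~\cite{DY} then reached $0.560$, again by computer.

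\paragraph{Adversarial Decision Order.}
In \Franking{}, the order of the turns is arbitrary and is fixed before the ranks are drawn. Huang, Kang, Tang, Wu, Zhang, and Zhu~\cite{HKTWZZ} introduced this algorithm for fully online matching, where the turns are the deadlines, and proved a ratio of $0.521$. This was raised to $0.539$ in~\cite{DY}.

\paragraph{Large Odd Girth Graphs.}
The \emph{odd girth} of a graph is the least length of an odd cycle, or infinity if there is none. By solving a separate LP for each of several odd girths, Derakhshan and Yu also obtained better ratios for \ranking{} when short odd cycles are excluded.

\subsection{Our Contribution}

We prove the three theorems stated in the introduction of~\cite{DY}, with equal or better constants (Table~\ref{tab}). The proofs are self-contained and solve no LP.

\begin{theorem}\label{thm:ranking}
On every graph, \ranking{} has approximation ratio at least $9/16$.
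\end{theorem}

\begin{theorem}\label{thm:franking}
On every graph and for every order of turns, \Franking{} has approximation ratio at least $0.539$.
\end{theorem}

\begin{theorem}\label{thm:girth}
Let $k\ge1$ be an integer. On every graph of odd girth at least $2k+1$, \ranking{} has approximation ratio at least $\frac58-\frac1{8(k+1)}$.
\end{theorem}

\begin{table}[h]
\centering
\caption{Lower bounds on the approximation ratio.}\label{tab}
\smallskip
\begin{tabular}{|l|l|c|c|}
\hline
Algorithm & Graphs & By computer~\cite{DY} & This paper\\
\hline
\ranking{} & all & $0.560$ & $9/16=0.5625$\\
\ranking{} & odd girth $\ge5$ & $0.562$ & $7/12>0.583$\\
\ranking{} & odd girth $\ge7$ & $0.570$ & $19/32>0.593$\\
\ranking{} & odd girth $\ge129$ & $0.615$ & $81/130>0.623$\\
\Franking{} & all & $0.539$ & $0.539$\\
\hline
\end{tabular}
\end{table}

\subsection{Further Related Works}

On bipartite graphs, Mahdian and Yan~\cite{MY} proved a ratio of $0.696$ for \ranking{}. Peng and Tang~\cite{PT} recently obtained $0.698$ for an edge-weighted generalization. On general graphs, Tang, Wu, and Zhang~\cite{TWZ} showed that random turns with arbitrary fixed preferences already give $0.531$.

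\section{Our Techniques}

Let $uu^*$ be an edge of a maximum matching. In a bipartite graph, inserting $u$ never makes its neighbor $u^*$ worse off. In a general graph it can, because the alternating path started by $u$ may close an odd cycle at $u^*$. The analyses in~\cite{HKTWZZ,DY} make up for this loss by having an unmatched vertex collect compensation from its \emph{blockers}, the vertices whose deletion would get it matched. In~\cite{DY}, the gain and compensation functions are then optimized numerically.

\subsection{\ranking{}}

We keep the blockers but only count them. Call an unmatched vertex $u$ \emph{critical} if moving $u$ to some other rank would leave $u^*$ unmatched, or matched to a vertex ranked after the present position of $u$. Let $q$ and $c$ be the expected fractions of unmatched and of critical vertices. For graphs with a perfect matching we prove
\[
2q-\tfrac34\;\le\;c\;\le\;1-2q,
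\]
which gives $q\le7/16$.

\paragraph{Few Vertices Are Critical.}
The analysis in~\cite{DY} allows for every matched vertex to be a blocker. Since every vertex is equally likely to be ranked last, the expected number of matched vertices that block nobody can in fact be expressed exactly. We can then charge each unmatched vertex once, and each critical vertex a second time, against the matched vertices. The second charge uses a blocker lemma of~\cite{DY}, which we reprove in a few lines. The last position also underlies the boundary constraint of~\cite{CCWZ}, through a different count.

\paragraph{Many Vertices Are Critical.}
The other inequality starts from the double counting in~\cite{KVV}: the ranks of the matched vertices are the same numbers as the ranks of their partners. To bound the error term, we vary the ranks of both $u$ and $u^*$, as Huang, Tang, Wu, and Zhang~\cite{HTWZ} did for bipartite graphs. If some rank of $u^*$ leaves $u$ unmatched, then $u^*$ is critical whenever it is unmatched. This observation cuts the square of ranks into four rectangles, with an immediate bound on each.

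\subsection{\Franking{}}

Here we use the gain sharing of Devanur, Jain, and Kleinberg~\cite{DJK}, with no compensation. Suppose the turn of $u$ comes before that of $u^*$. Delete both and stop the algorithm at the turn of $u$. As in the bipartite analysis of~\cite{HPTTWZ}, this run determines a threshold rank for each of the two. The rank of the best remaining neighbor of $u$ is uniform on an interval, a form of the monotonicity property of~\cite{DRSY,DY}. Our additional observation is that the thresholds stay fixed while this rank varies. The adversary therefore cannot choose them to suit it, and this makes compensation unnecessary.

\section{Preliminaries}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices, and fix a maximum matching $M^*$. We write $u^*$ for the partner of $u$ in $M^*$, and $t^+$ for $\max\{t,0\}$. Ties have probability zero, so ranks are taken to be distinct. For an induced subgraph $H$, let $R(H)$ be the output of the algorithm on $H$, with ranks and turns inherited from $G$. The approximation ratio on $G$ is $\E|R(G)|/|M^*|$. The words \emph{matched} and \emph{unmatched} refer to $R(G)$ unless another graph is named. During a run, a vertex is \emph{free} if it is present and not yet matched.

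A vertex that is free after its turn has no free neighbor, so it is never picked. Both algorithms can thus be described as a scan of the edges. Go through the vertices in turn order, and for each one scan its edges to later vertices in increasing rank of the other endpoint. Take an edge if both of its endpoints are free. The run on an induced subgraph scans the same list, so different runs can be compared step by step.

\section{Alternating Paths and Blockers}\label{sec:paths}

In this section the ranks are fixed, and the statements apply to both algorithms. The first is standard; see, e.g.,~\cite{CCWZ}.

\begin{lemma}[Alternating Path]\label{lem:path}
Run the scan on $G$ and on $G-u$. At every moment, the symmetric difference of the two matchings is a path $u=u_0,u_1,\dots,u_m$ with $m\ge0$. It grows only at its far end, and its edges are taken alternately in $G$ and in $G-u$, starting with $G$. The two sets of free vertices differ exactly in $u_m$, which is free in $G$ if $m$ is even and in $G-u$ if $m$ is odd.
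\end{lemma}
\begin{proof}
This holds initially with $m=0$. The two runs treat the next edge alike unless it joins $u_m$ to a vertex $z$ that is free in both. Such a $z$ is not on the path. The edge is taken only by the run in which $u_m$ is free, and the statement then holds with $u_{m+1}=z$.
\end{proof}

Following~\cite{HKTWZZ,DY}, we say that $w\ne u$ is a \emph{blocker} of $u$ if $u$ is unmatched in $G$ but matched in $G-w$. Let $B_u$ be the number of blockers of $u$, and put $\Delta_w=|R(G)|-|R(G-w)|$.

\begin{corollary}\label{cor:count}
Each $\Delta_w$ is $0$ or $1$, and the number of matched vertices is $\sum_w\Delta_w+\sum_uB_u$.
\end{corollary}
\begin{proof}
Let $m$ be the final length of the path for $G$ and $G-w$. The vertex $w$ is matched if and only if $m>0$. If $m$ is odd, then $\Delta_w=1$ and $w$ blocks nobody. If $m$ is even, then $\Delta_w=0$, and $w$ blocks exactly one vertex when $m>0$ and none when $m=0$.
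\end{proof}

The next lemma is the coupling behind the lemma ``Blockers in Alternating Path II'' of~\cite{DY}.

\begin{lemma}\label{lem:couple}
Let $u_0,\dots,u_m$ be the final path for $G$ and $G-u$. If $i$ is odd and $i<j\le m$, then $u_j$ has the same partner in $R(G)$ as in $R(G-u-u_i)$, or is unmatched in both.
\end{lemma}
\begin{proof}
Consider the moment when the path reaches $u_i$. The free vertices in $G$ are those in $G-u$, except for $u_i$. The same is true of the free vertices in $G-u-u_i$, because the run on $G-u$ has not used $u_i$ so far. Hence the runs on $G$ and $G-u-u_i$ take the same edges from now on, and $u_j$ is still free in both.
\end{proof}

\section{\ranking{}}\label{sec:ranking}

Let $G$ have odd girth at least $2k+1$; for $k=1$ this is no restriction. By Corollary~\ref{cor:count}, deleting the vertices not covered by $M^*$ cannot enlarge the output. Nor does it lower the odd girth. We may therefore assume that $M^*$ is perfect.

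\subsection{Structural Properties}

Let $p_v(H)$ be the rank of the partner of $v$ in $R(H)$, with $p_v(H)=1$ if there is none. Define
\[
\theta_u=\max\{p_v(G-u): v\text{ is a neighbor of }u\},
\qquad
b_u=\sup_{x_u}\,p_{u^*}(G),
\]
where the supremum keeps all other ranks fixed. Neither quantity depends on $x_u$.

\begin{fact}\label{fact:ranking}
The following hold for every vertex $u$.
\begin{enumerate}
\item The vertex $u$ is matched if and only if $x_u<\theta_u$.
\item If $p_v(G)>p_v(G-u)$, then $v$ has even index on the path for $G$ and $G-u$, and $x_u<x_v$.
\item If $u$ has the largest rank, then $\Delta_u=\one[\theta_u=1]$.
\end{enumerate}
\end{fact}
\begin{proof}
In \ranking{}, the edges at any one vertex are scanned in increasing rank of their other endpoint. The runs on $G$ and $G-u$ agree until $u$ is matched. So $u$ is matched exactly when some neighbor $v$ is free in $G-u$ at the time $uv$ is scanned, that is, when $x_u<p_v(G-u)$ for some neighbor $v$. This proves (1).

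The edges of the path are scanned in order, so $x_{u_i}<x_{u_{i+2}}$ for all $i\le m-2$. In particular, $p_v(G)<p_v(G-u)$ for each $v$ of odd index, and (2) follows. If $u$ has the largest rank, the path can have at most one edge. Then $\Delta_u=1$ exactly when $u$ is matched, which by (1) means $\theta_u=1$.
\end{proof}

\begin{definition}[Critical Vertices]
A vertex $u$ is \emph{critical} if $\theta_u<x_u<b_u$. Let $U_u$ and $C_u$ be the indicators that $u$ is unmatched and that $u$ is critical, so that $C_u\le U_u$. Put
\[
q=\frac1n\sum_u\E[U_u],\qquad c=\frac1n\sum_u\E[C_u].
\]
\end{definition}

The approximation ratio is $1-q$.

\subsection{Upper Bound on Critical Vertices}

\begin{lemma}\label{lem:blockers}
A critical vertex $u$ has at least $k$ blockers other than $u^*$.
\end{lemma}
\begin{proof}
Let $x$ be the rank of $u$. Since $x<b_u$, we can move $u$ to a rank at which
\[
p_{u^*}(G)>x>\theta_u\ge p_{u^*}(G-u).
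\]
By Fact~\ref{fact:ranking}(2), the path for these new ranks has $u^*=u_j$ with $j$ even. The edge $u^*u$ closes an odd cycle of length $j+1$, so $j\ge2k$. For each odd $i<j$, Lemma~\ref{lem:couple} gives $p_{u^*}(G-u-u_i)>x$, and the left side does not depend on the rank of $u$. Now return $u$ to rank $x$. By Fact~\ref{fact:ranking}(1) applied to $G-u_i$, it is matched in $G-u_i$. Thus $u_1,u_3,\dots,u_{j-1}$ are blockers of $u$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $kc\le1-2q$.
\end{lemma}
\begin{proof}
Each vertex $w$ is ranked last with probability $1/n$. Given this event, the order of the other vertices is still uniform, and that order determines both $R(G-w)$ and whether $\theta_w=1$. By Fact~\ref{fact:ranking}(3),
\[
\E|R(G)|=\frac1n\sum_w\Bigl(\E|R(G-w)|+\Pr[\theta_w=1]\Bigr).
\]
Equivalently, $\sum_w\E[\Delta_w]=\sum_w\Pr[\theta_w=1]$. As $u\mapsto u^*$ is a bijection, Corollary~\ref{cor:count} gives
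\[
n(1-q)=\sum_u\E\bigl[\one[\theta_{u^*}=1]+B_u\bigr].
\]
Suppose $u$ is unmatched. If it is also unmatched in $G-u^*$, then $\theta_{u^*}=1$. Otherwise $u^*$ is a blocker of $u$. If $u$ is critical, Lemma~\ref{lem:blockers} supplies $k$ further blockers. Hence $\one[\theta_{u^*}=1]+B_u\ge U_u+kC_u$ for every $u$, and so $1-q\ge q+kc$.
\end{proof}

\subsection{Lower Bound on Critical Vertices}

Put $Z_u=x_uU_u-(1-x_{u^*})C_u$. Thus $Z_u$ is $0$ if $u$ is matched, $x_u+x_{u^*}-1$ if $u$ is critical, and $x_u$ otherwise.

\begin{lemma}\label{lem:square}
For every vertex $u$, we have $\E[Z_u+Z_{u^*}]\le\frac12$.
\end{lemma}
\begin{proof}
Fix all ranks except $x=x_u$ and $y=x_{u^*}$. Then $\theta_u$ is a function of $y$, and $\theta_{u^*}$ is a function of $x$. Let $s=\inf_y\theta_u$ and $t=\inf_x\theta_{u^*}$.

If $x<s$, then $u$ is matched. If $x>s$, then some value of $y$ leaves $u$ unmatched. In that case $b_{u^*}=1$, so $u^*$ is critical whenever it is unmatched. The symmetric statements hold for $y$ and $t$. Since at most one of $u,u^*$ is unmatched, $Z_u+Z_{u^*}$ has the following upper bounds:
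\[
\begin{array}{c|cc}
 & x<s & x>s\\ \hline
y>t & y & (x+y-1)^+\\
y<t & 0 & x
\end{array}
\]
Let $d=1-s-t$. With $x+y-1$ in place of its positive part, the table integrates to
\[
\frac{s(1-t^2)+t(1-s^2)+(1-s)(1-t)(s+t)}2=\frac{(s+t)(2-s-t)}2=\frac{1-d^2}2.
\]
Taking the positive part matters only on the triangle $x>s$, $y>t$, $x+y<1$, where it adds $(d^+)^3/6\le d^2/2$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $c\ge2q-\frac34$.
\end{lemma}
\begin{proof}
Fix all ranks except $x_u$. Then $u$ is matched with probability $\theta_u$ and critical with probability $(b_u-\theta_u)^+$. We always have $p_{u^*}(G)\le b_u$. When $x_u>x_{u^*}$, Fact~\ref{fact:ranking}(2) gives $p_{u^*}(G)\le p_{u^*}(G-u)\le\theta_u$. So the mean of $p_{u^*}(G)$ over $x_u$ is at most $\theta_u+x_{u^*}(b_u-\theta_u)^+$. Averaging over the other ranks and summing over $u$, we get
\[
\sum_u\E[p_u(G)]\le n(1-q)+\sum_u\E[x_{u^*}C_u].
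\]
On the other hand, each matched vertex is the partner of exactly one vertex, and each unmatched vertex $u$ has $p_u(G)=1$. Therefore
\[
\sum_u\E[p_u(G)]=\sum_u\E[x_u(1-U_u)+U_u]=\frac n2+nq-\sum_u\E[x_uU_u].
\]
Comparing the two and applying Lemma~\ref{lem:square} to the $n/2$ edges of $M^*$ yields
\[
2q-\frac12\le\frac1n\sum_u\E[x_uU_u+x_{u^*}C_u]=c+\frac1n\sum_u\E[Z_u]\le c+\frac14.\qedhere
\]
\end{proof}

\section{\Franking{}}\label{sec:franking}

This section uses only Lemma~\ref{lem:path} from the preceding ones, and $M^*$ need not be perfect. Fix an edge $uu^*\in M^*$ in which $u$ has the earlier turn, and write $x=x_u$ and $y=x_{u^*}$. A vertex is \emph{passive} if it is picked at the turn of another vertex.

\subsection{Structural Properties}

The \emph{reference run} is the run on $G-u-u^*$, stopped just before the turn of $u$. Each vertex that is free at its turn in this run has a \emph{cutoff}: the rank of the vertex it picks, or $1$ if it picks none. For $z\in V$, let $\tau_z$ be the largest cutoff among the neighbors of $z$ in $G$, or $0$ if no neighbor has one. Put $\gamma=\tau_{u^*}$. Let $S$ be the set of neighbors of $u$ whose turns come after that of $u$ and which are free at the end of the reference run. None of these objects depends on $x$ or $y$.

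\begin{fact}\label{fact:franking}
The run on $G$ behaves as follows.
\begin{enumerate}
\item If $x<\tau_u$, then $u$ or $u^*$ is passive.
\item If $x>\tau_u$ and $y>\gamma$, then $u$ picks the vertex of smallest rank in $S\cup\{u^*\}$.
\item If $x>\tau_u$ and $y<\gamma$, then $u^*$ is passive. Moreover, either $u$ is passive, or at most one vertex of $S$ is matched before the turn of $u$.
\end{enumerate}
\end{fact}
\begin{proof}
Before the turn of $u$, the run on $G$ copies the reference run until a vertex has a neighbor in $\{u,u^*\}$ whose rank is below its cutoff. That vertex picks such a neighbor. This gives everything except the last sentence. If $u$ is not passive, the runs on $G$ and $G-u$ agree before its turn. By Lemma~\ref{lem:path}, the free vertices in $G-u$ and in $G-u-u^*$ differ in only one vertex.
\end{proof}

If $S\ne\emptyset$, let $z$ be its vertex of smallest rank, and put $p=x_z$ and $p_0=\tau_z$. Let $b$ be the second smallest rank in $S$, with $b=1$ if $|S|=1$.

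\begin{fact}\label{fact:uniform}
Condition on $S\ne\emptyset$, on the identity of $z$, and on the ranks of all vertices other than $z,u,u^*$. Then $S$, $\tau_u$, $\gamma$, $p_0$ and $b$ are determined, and $p$ is uniform on $(p_0,b)$, independently of $x$ and $y$.
\end{fact}
\begin{proof}
As long as $z$ is not picked, the reference run agrees with the one in which $z$ is also deleted. The latter determines the cutoffs and $S\setminus\{z\}$ without reference to $x_z$. In terms of these, $z$ is not picked exactly when $x_z>p_0$, and it then has the smallest rank in $S$ exactly when $x_z<b$.
\end{proof}

\subsection{Gain-Sharing Scheme}

Let $a=0.447$ and
\[
g(t)=\min\Bigl\{a(1+t),\ \frac23\Bigr\},
\qquad
\mu=\int_0^1g(t)\,dt=\frac23-\frac{(2/3-a)^2}{2a}=0.6126\ldots
\]
The function $g$ is nondecreasing and concave, has slope at most $a$, and equals $2/3$ on $[1/2,1]$. When $w$ picks $v$, give gain $g(x_v)$ to $v$ and gain $1-g(x_v)$ to $w$. Unmatched vertices get nothing. Let $W$ be the total gain of $u$ and $u^*$, and put $f(x)=\int_0^1\min\{g(x),g(y)\}\,dy$.

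\subsection{Lower Bound for the Expected Gain}

\begin{lemma}\label{lem:gain}
Almost surely, $\E[W\mid x]\ge\min\{f(x),\,1-a\}$.
\end{lemma}
\begin{proof}
Fix $x$. If $S\neq\emptyset$, condition as in Fact~\ref{fact:uniform}; otherwise condition on all ranks except $y$. Expectations below are over the remaining randomness. If $x<\tau_u$, then $W\ge\min\{g(x),g(y)\}$ by Fact~\ref{fact:franking}(1), so $\E W\ge f(x)$. Assume from now on that $x>\tau_u$.

For $y<\gamma$, the vertex $u^*$ gains $g(y)$. For $y>\gamma$, Fact~\ref{fact:franking}(2) gives $W=1$ if $S=\emptyset$, and $W=1-g(p)\one[p<y]$ otherwise. In the latter case let $\ell(y)=\E_p\bigl[g(p)\one[p<y]\bigr]$.

\medskip\noindent\textbf{Case $S=\emptyset$.}
Here $W\ge g(y)$, so $\E W\ge\mu>1-a$.

\medskip\noindent\textbf{Case $|S|=1$.}
Since $g\le2/3$,
\[
\E W\ge\int_0^\gamma g(y)\,dy+\int_\gamma^1(1-\ell(y))\,dy\ge\mu-\int_0^1\Bigl(\ell(y)-\frac13\Bigr)^+dy.
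\]
The rank $p$ is uniform on $(p_0,1)$. For $y\le\max\{1/2,p_0\}$ we have $\ell(y)\le\frac23\Pr[p<y]\le\frac13$. Beyond that point, $\ell$ is linear with slope $\frac2{3(1-p_0)}$. The last integral is thus the area of a triangle of height $h=\ell(1)-\frac13>0$, and equals $\frac34(1-p_0)h^2$. By concavity,
\[
\ell(1)=\int_0^1g\bigl(t+p_0(1-t)\bigr)\,dt\le\mu+p_0\int_0^1(1-t)g'(t)\,dt=\mu+p_0(\mu-a).
\]
Hence $h\le0.28+0.166p_0$, so the three numbers $0.332(1-p_0)$, $h$, $h$ sum to at most $0.892$. The AM--GM inequality gives
\[
\E W\ge\mu-\frac34\cdot\frac{(0.892/3)^3}{0.332}>0.6126-0.0594>1-a.
\]

\medskip\noindent\textbf{Case $|S|\ge2$.}
By Fact~\ref{fact:franking}, $u$ is passive or picks a vertex of rank at most $b$. So it always gains at least $\min\{g(x),1-g(b)\}$. If this minimum is $g(x)$ we are done, because $g(x)\ge f(x)$. Otherwise
\begin{align*}
\E W&\ge\int_0^\gamma\bigl(g(y)+1-g(b)\bigr)\,dy+\int_\gamma^1(1-\ell(y))\,dy\\
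&=1-\int_0^1\ell(y)\,dy-\int_0^\gamma\bigl(g(b)-g(y)-\ell(y)\bigr)\,dy.
\end{align*}
Let $\bar p=\E p=(p_0+b)/2$. Then
\[
\int_0^1\ell(y)\,dy=\E[(1-p)g(p)]\le a\,\E[1-p^2]\le a(1-\bar p^{\,2}).
\]
For $y\le b$ we have $g(b)-g(y)\le a(b-y)$ and $\ell(y)\ge a\Pr[p<y]\ge a(y-p_0)$. So $g(b)-g(y)-\ell(y)$ is at most $2a(\bar p-y)$ for $y\le b$, and it is nonpositive for $y>b$. Its integral over $[0,\gamma]$ is therefore at most $\int_0^12a(\bar p-y)^+dy=a\bar p^{\,2}$. Altogether, $\E W\ge1-a$.
\end{proof}

\section{Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:ranking} and~\ref{thm:girth}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $k(2q-\frac34)\le1-2q$, so
\[
1-q\ge\frac58-\frac1{8(k+1)}.
\]
Every graph has odd girth at least $3$, and for $k=1$ the right side is $9/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:franking}]
The function $f$ is nondecreasing, and $f(x)=a(1+x-x^2/2)$ for $x\le x_0:=0.275$. Since $f(x_0)>0.553=1-a$, Lemma~\ref{lem:gain} gives
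\[
\E W\ge1-a-\int_0^{x_0}\bigl(f(x_0)-f(x)\bigr)\,dx
=1-a-a\Bigl(\frac{x_0^2}2-\frac{x_0^3}3\Bigr)>0.553-0.014=0.539.
\]
The gains of all vertices are nonnegative and sum to $|R(G)|$. Summing over the edges of $M^*$ shows that $\E|R(G)|\ge0.539\,|M^*|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCWZ}
T.-H. H. Chan, F. Chen, X. Wu, and Z. Zhao.
Ranking on arbitrary graphs: Rematch via continuous LP with monotone and boundary condition constraints.
In \emph{SODA}, 2014. arXiv:1307.2696.

\bibitem{DRSYsimple}
M. Derakhshan, M. Roghani, M. Saneian, and T. Yu.
A simple analysis of Ranking in general graphs.
In \emph{SOSA}, 2026. arXiv:2511.08801.

\bibitem{DRSY}
M. Derakhshan, M. Roghani, M. Saneian, and T. Yu.
Improved approximation for Ranking on general graphs.
In \emph{SODA}, 2026. arXiv:2511.06504.

\bibitem{DY}
M. Derakhshan and T. Yu.
A unified framework for analysis of randomized greedy matching algorithms.
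arXiv:2604.00331, 2026.

\bibitem{DJK}
N. R. Devanur, K. Jain, and R. D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem{HKTWZZ}
Z. Huang, N. Kang, Z. G. Tang, X. Wu, Y. Zhang, and X. Zhu.
How to match when all vertices arrive online.
In \emph{STOC}, 2018. arXiv:1802.03905.

\bibitem{HPTTWZ}
Z. Huang, B. Peng, Z. G. Tang, R. Tao, X. Wu, and Y. Zhang.
Tight competitive ratios of classic matching algorithms in the fully online model.
In \emph{SODA}, 2019.

\bibitem{HTWZ}
Z. Huang, Z. G. Tang, X. Wu, and Y. Zhang.
Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals.
\emph{ACM Transactions on Algorithms}, 15(3), 2019.

\bibitem{KVV}
R. M. Karp, U. V. Vazirani, and V. V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem{MY}
M. Mahdian and Q. Yan.
Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs.
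In \emph{STOC}, 2011.

\bibitem{PT}
B. Peng and Z. G. Tang.
Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.

\bibitem{TWZ}
Z. G. Tang, X. Wu, and Y. Zhang.
Towards a better understanding of randomized greedy matching.
In \emph{STOC}, 2020.

\end{thebibliography}
\end{document}
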